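\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\udiff}{\mathcal{D}^1}
\newcommand{\strat}{\mathcal{H}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\hit}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Shrinking targets in moduli space by a compactness argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
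\maketitle

\begin{abstract}
Dowdall and Work proved a Borel--Cantelli theorem for the discrete Teichm\"uller geodesic flow, valid for all spherical targets and all ergodic $\SL(2,\R)$--invariant measures. Their proof rests on the spectral theorem of Avila and Gou\"ezel. We give a short proof that assumes no spectral gap or mixing estimate and uses no classification of unitary representations. The main step is to show that almost invariant functions would produce an invariant measure on a cotangent sphere bundle, and that the Hodge norm forbids such a measure.
\end{abstract}

\section{Introduction}

Let $T$ preserve a probability measure $\mu$, and let $B_1\supset B_2\supset\dotsb$ be measurable sets. The \emph{shrinking target problem} asks whether a typical orbit satisfies $T^nx\in B_n$ infinitely often. Divergence of $\sum\mu(B_n)$ is necessary. To show that it is sufficient, one has to control the correlations between the events $T^{-n}B_n$. This note obtains that control for the Teichm\"uller flow by a soft argument.

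\paragraph{Moduli space of differentials.}
Fix a genus $g$ and a number of punctures $p$ with $3g-3+p>0$. Let $\udiff$ be the disjoint union of the moduli spaces of unit area abelian and quadratic differentials on surfaces of this type. The group $G=\SL(2,\R)$ acts on $\udiff$ through the flat charts, and $g_t=\operatorname{diag}(e^t,e^{-t})$ is the Teichm\"uller geodesic flow. Sets and functions invariant under $K=\SO(2)$ are called \emph{spherical}.

\paragraph{Shrinking targets.}
We prove the main theorem of \cite{DW} in full.

\begin{theorem}[Dowdall--Work]\label{thm:main}
Suppose that $\mu$ is an ergodic $G$--invariant probability measure on $\udiff$ and that $B_1\supset B_2\supset\dotsb$ are $\mu$--measurable spherical sets. Write $\hit$ for the set of $x$ with $g_nx\in B_n$ for infinitely many integers $n\ge1$.
\begin{enumerate}
\item If $\sum_n\mu(B_n)$ converges, then $\mu(\hit)=0$.
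\item If $\sum_n\mu(B_n)$ diverges, then $\mu(\hit)=1$.
\item If $\sup_n n\mu(B_n)=\infty$, then there are $n_1<n_2<\dotsb$ such that, for almost every $x$,
\[\frac{\#\{1\le i\le n_j\mid g_ix\in B_{n_j}\}}{n_j\,\mu(B_{n_j})}\longrightarrow1.\]
\end{enumerate}
\end{theorem}

The difficulty lies in the spectral gap of $L^2(\mu)$, which \cite{DW} quotes from Avila and Gou\"ezel \cite{AG}. That paper builds an anisotropic Banach space of distributions on moduli space and proves that a resolvent of the flow is quasi-compact on it. It then returns to $L^2$ through meromorphic continuation and the asymptotics of spherical functions. The estimates of Ratner and Matheus \cite{Rat,Mat} are used in \cite{DW} to turn the gap into decay of correlations.

We replace this whole chain by the three short proofs in \S\ref{sec:gap}. They need no estimates on stable or unstable manifolds, and the only hyperbolicity they use is one strict inequality for the Hodge norm. Three results are quoted, none of which is a spectral or mixing estimate:
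\begin{itemize}
\item the theorem of Eskin and Mirzakhani that $\mu$ is affine, which \cite{DW} also uses, and which is unnecessary for Masur--Veech measures;
\item the recurrence function of Eskin--Masur and Athreya, which \cite{AG} also uses;
\item the existence of microlocal defect measures, a general fact about weakly convergent sequences in $L^2$.
\end{itemize}
Our argument gives no value for the gap. It also does not recover the finer result of \cite{AG} that the spectrum below $1/4$ is discrete. Theorem~\ref{thm:main} needs neither.

\paragraph{Historical context.}
Aimino, Nicol and Todd \cite{ANT} treated shrinking balls in continuous time, and \cite{DW} follows Kelmer's method for hyperbolic manifolds \cite{Kel}. The second moment argument of \S\ref{sec:targets} is classical and is essentially the one in \cite{DW}. For Masur--Veech measures, the gap was first obtained by symbolic dynamics \cite{AGY,AR}.

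The ideas in \S\ref{sec:gap} have the following sources. Passing from almost invariant vectors to an invariant measure on a projective space of frequencies is the standard proof of relative property (T) for $\SL(2,\R)\ltimes\R^2$; see \cite[\S1.4]{BHV}. The closest work we know is that of DeWitt and Dolgopyat \cite{DD}. They use pseudodifferential operators to derive an essential spectral gap from expansion of covectors, for random diffeomorphisms of closed manifolds. Bekka and Cornulier \cite{BC} used a recurrence function to keep almost invariant vectors from escaping to infinity. The Hodge norm inequality is Forni's \cite{For}. Estimating correlations through a differential equation is Ratner's method \cite{Rat}, and the change of norm that ends \S\ref{sec:decay} is a device of Krein and Lax \cite{Lax}. What appears to be new is the combination of these ideas into a proof of the gap in moduli space.

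\paragraph{Outline.}
The quoted results are stated in \S\ref{sec:prelim}. In \S\ref{sec:gap} we rule out invariant measures on the cosphere bundle, deduce a Poincar\'e inequality, and convert it into decay of correlations. Theorem~\ref{thm:main} is proved in \S\ref{sec:targets}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant measures}\label{sec:measures}

We begin with the usual reduction to abelian differentials (compare \cite[\S2]{AG}). By ergodicity, $\mu$ lives on a single stratum. Replace a quadratic differential by a square root, passing to the orientation double cover if necessary and marking the preimages of its zeros and punctures. Label the marked points, add a level $3$ structure, and choose an ergodic lift of $\mu$. This presents $\mu$ as an equivariant factor of an ergodic measure on a finite manifold cover $\strat$ of a stratum of unit area abelian differentials, with marked points allowed. Spherical sets pull back to spherical sets of the same measure, so we may assume that $\mu$ is a measure on $\strat$.

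Let $S$ be the underlying closed surface and $Z\subset S$ the set of zeros and marked points. The \emph{period coordinates} of a differential $\omega$ are
\[x=(x_1,x_2)=([\operatorname{Re}\omega],[\operatorname{Im}\omega])\in H^1(S,Z;\R)\oplus H^1(S,Z;\R).\]
With the marking held fixed, $G$ acts linearly on the pair $(x_1,x_2)$, as on a column vector.

\begin{theorem}[{Eskin--Mirzakhani \cite[Theorem 1.4]{EMi}; see \cite[Definition 1.1]{EMM}}]\label{thm:EM}
There are a $G$--manifold $M$ and a proper equivariant immersion $M\to\strat$ such that $\mu$ is the image of an ergodic invariant probability measure on $M$ with smooth positive density. In period coordinates, the cone $\R_+M$ is locally an open subset of $V\oplus V$, for a linear subspace $V\subset H^1(S,Z;\R)$.
\end{theorem}

From now on we work on $M$ and call its measure $\mu$. Let $dk$ be the Haar probability measure on $K$. Since the immersion is proper, we may pull back to $M$ the function of Eskin--Masur \cite{EMa} and Athreya \cite{Ath}. The form below is the case of the empty submanifold in \cite[Proposition 2.13]{EMM}.

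\begin{theorem}[Eskin--Masur, Athreya]\label{thm:drift}
There are a spherical Borel function $u\colon M\to[1,\infty)$ with relatively compact sublevel sets, and constants $\tau,b>0$, such that
\[\int_K u(g_\tau kx)\,dk\le\tfrac12u(x)+b\qquad\text{for all }x\in M.\]
\end{theorem}

\subsection{The Hodge norm}

For $c\in H^1(S;\R)$, the \emph{Hodge norm} $\norm{c}_x$ is the least $L^2$ norm on the surface $x$ of a closed square-integrable form representing $c$. The minimum is attained by the harmonic form. We write $\pi\colon H^1(S,Z;\R)\to H^1(S;\R)$ for the natural map.

\begin{lemma}[Forni]\label{lem:hodge}
We have $\norm{c}_{g_{\pm1}x}\le e\norm{c}_x$. Moreover $\norm{c}_{g_1x}<e\norm{c}_x$ unless $c\in\R\,\pi(x_2)$.
\end{lemma}

\begin{proof}
In flat coordinates $(y_1,y_2)$ on $x$, write the harmonic representative of $c$ as $\alpha\,dy_1+\beta\,dy_2$. Then $\norm{c}_x^2=\int(\alpha^2+\beta^2)$. The same form represents $c$ on $g_tx$, whose flat coordinates are $(e^ty_1,e^{-t}y_2)$. Therefore
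\[\norm{c}_{g_tx}^2\le\int(e^{-2t}\alpha^2+e^{2t}\beta^2).\]
This gives the weak inequalities, and the strict one unless $\alpha\equiv0$. In that case $\beta\,dy_2$ is closed and coclosed, so $\beta$ is constant and $c=\beta\,\pi(x_2)$.
\end{proof}

\subsection{Defect measures}

Let $S^*M=(T^*M\setminus0)/\R_+$ be the cosphere bundle, and let $\Psi$ be the space of classical pseudodifferential operators on $M$ of order $0$ with compactly supported kernel. Each $A\in\Psi$ is bounded on $L^2(\mu)$ and has a principal symbol $\sigma_A\in C_c^\infty(S^*M)$, and every such function is a principal symbol. Multiplication by $\varphi\in C_c^\infty(M)$ has symbol $\varphi$. If a diffeomorphism $g$ acts on functions by $gf=f\circ g^{-1}$, then $g^{-1}Ag\in\Psi$ has symbol $\sigma_A\circ g$ \cite[\S4]{Shu}.

\begin{theorem}[{Tartar \cite{Tar}, G\'erard \cite[Theorem 1]{Ger}}]\label{thm:defect}
If $v_n\to0$ weakly in $L^2(\mu)$, then there is a nonnegative Radon measure $\nu$ on $S^*M$ such that, along a subsequence,
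\[\ip{Av_n}{v_n}\longrightarrow\int\sigma_A\,d\nu\qquad\text{for every }A\in\Psi.\]
\end{theorem}

This local statement holds on any manifold with a smooth positive density. The measure $\nu$ records where the mass of $v_n$ lies and in which directions $v_n$ oscillates.

\subsection{Spherical vectors}

Let $L^2_0$ be the real Hilbert space of functions in $L^2(\mu)$ with mean zero. The operator $P=\int_Kk\,dk$ is the orthogonal projection of $L^2_0$ onto its spherical vectors. Let $\sph$ be the space of spherical $v\in L^2_0$ for which $g\mapsto gv$ is smooth. It is dense in $PL^2_0$. The matrices
\[X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\]
act on smooth vectors as skew-symmetric operators. Here $X$ generates $g_t$, $W$ generates $K$, and $[Y,W]=-2X$. Conjugation by $K$ rotates the pair $(X,Y)$, so $L=-(X^2+Y^2)$ commutes with $P$. A quarter turn in $K$ conjugates $g_t$ to $g_{-t}$. Hence $A_t=Pg_tP$ equals $A_{-t}$ and is self-adjoint. Both $L$ and $A_t$ preserve $\sph$.

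\section{The spectral gap}\label{sec:gap}

\subsection{Measures on the cosphere bundle}

\begin{lemma}\label{lem:nomeasure}
There is no nonzero finite $G$--invariant measure on $S^*M$.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is such a measure. Extend each covector at $x\in M$ to the cone by letting it vanish on the radial direction. It becomes a pair $\xi=(\xi_1,\xi_2)\in V^*\oplus V^*$ with $\xi_1(x_1)+\xi_2(x_2)=0$. The group acts on such pairs by the inverse transpose, so $g_t\xi=(e^{-t}\xi_1,e^t\xi_2)$.

Let $R$ be the irreducible three-dimensional representation of $G$. Then $\mathbb P(R)$ has no nonzero finite invariant measure. Indeed, by Poincar\'e recurrence, such a measure would be supported on the three eigenlines of $g_1$, and the connected group $G$ would then fix a line. So every continuous equivariant map $T^*M\to R$ that is homogeneous in $\xi$ vanishes $\nu$--almost everywhere. We apply this to two maps.
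\begin{itemize}
\item Restricting $\xi$ to the $G$--orbit through $x$ gives a map to $\mathfrak{sl}(2,\R)^*\cong R$. Evaluating on $X$, we get $\xi_1(x_1)-\xi_2(x_2)=0$. Hence $\xi_2(x_2)=0$ almost everywhere.
\item The space $\ker\pi\cong\R^Z/\R$ has a standard inner product. Changes of marking preserve it, since they only permute $Z$. The Gram matrix of the restrictions of $\xi_1,\xi_2$ to $V\cap\ker\pi$ therefore gives a map to $\operatorname{Sym}^2(\R^2)^*\cong R$. Hence both restrictions vanish almost everywhere.
\end{itemize}
Also, for each $\xi\ne0$, only finitely many $k\in K$ make a component of $k\xi$ vanish. By $K$--invariance and Fubini's theorem, $\xi_1$ and $\xi_2$ are both nonzero almost everywhere.

Thus, almost everywhere, $\xi_1$ and $\xi_2$ are nonzero functionals on $\pi(V)$, and $\xi_2$ kills $\pi(x_2)$. Give $\pi(V)^*$ the norm dual to the Hodge norm, and put
\[h(\xi)=\norm{\xi_2}_x/\norm{\xi_1}_x.\]
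Lemma~\ref{lem:hodge} gives $\norm{\xi_1}_{g_1x}\le e\norm{\xi_1}_x$. Choose $c\in\pi(V)$ with $\norm{c}_x=1$ and $\xi_2(c)=\norm{\xi_2}_x$. As $\xi_2(c)\neq0$, the class $c$ is not a multiple of $\pi(x_2)$. The strict inequality in Lemma~\ref{lem:hodge} then gives
\[\norm{\xi_2}_{g_1x}\ge\xi_2(c)/\norm{c}_{g_1x}>e^{-1}\norm{\xi_2}_x.\]
Consequently
\[h(g_1\xi)=\frac{e\,\norm{\xi_2}_{g_1x}}{e^{-1}\norm{\xi_1}_{g_1x}}>h(\xi)\qquad\text{almost everywhere.}\]
This is impossible, because $\arctan h$ and $\arctan(h\circ g_1)$ have the same $\nu$--integral.
\end{proof}

\subsection{A Poincar\'e inequality}

\begin{proposition}\label{prop:poincare}
There is $\lambda\in(0,1]$ such that $\ip{Lv}{v}\ge\lambda\norm{v}^2$ for all $v\in\sph$.
\end{proposition}

\begin{proof}
We have $\ip{Lv}{v}=\norm{Xv}^2+\norm{Yv}^2$. If the claim fails, there are unit vectors $v_n\in\sph$ with $\norm{Xv_n}\to0$. Writing $g\in G$ as $kg_tk'$ with $k,k'\in K$, we obtain
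\begin{equation}\label{eq:almost}
\norm{gv_n-v_n}=\norm{g_tv_n-v_n}\le|t|\,\norm{Xv_n}\longrightarrow0.
\end{equation}
Every weak limit point of $v_n$ is thus $G$--invariant with mean zero, and so vanishes by ergodicity. Hence $v_n\to0$ weakly. Pass to a subsequence and let $\nu$ be as in Theorem~\ref{thm:defect}. Testing against multiplication operators shows that $\nu(S^*M)\le1$. For $A\in\Psi$ and $g\in G$, \eqref{eq:almost} gives
\[\int\sigma_A\circ g\,d\nu=\lim_n\ip{Agv_n}{gv_n}=\lim_n\ip{Av_n}{v_n}=\int\sigma_A\,d\nu.\]
So $\nu$ is $G$--invariant, and Lemma~\ref{lem:nomeasure} forces $\nu=0$. This means that $\int_Cv_n^2\,d\mu\to0$ for every compact $C\subset M$. With $u,\tau,b$ as in Theorem~\ref{thm:drift}, the function $1/u$ is bounded and vanishes at infinity, so $\int v_n^2/u\,d\mu\to0$.

Now integrate the elementary inequality
\[2v_n(x)v_n(g_\tau x)\le v_n(x)^2\,\frac{u(g_\tau x)}{u(x)}+v_n(g_\tau x)^2\,\frac{u(x)}{u(g_\tau x)}.\]
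The two terms on the right have equal integrals: substitute $x\mapsto g_{-\tau}x$ in the second, and then apply a quarter turn. Averaging over $K$ and using Theorem~\ref{thm:drift}, we find
\[\ip{g_\tau v_n}{v_n}\le\int\frac{v_n(x)^2}{u(x)}\int_Ku(g_\tau kx)\,dk\,d\mu(x)\le\frac12+b\int\frac{v_n^2}{u}\,d\mu.\]
The left side tends to $1$ by \eqref{eq:almost} and the right side tends to $\frac12$, a contradiction.
\end{proof}

\subsection{Decay of correlations}\label{sec:decay}

\begin{proposition}\label{prop:decay}
For all $t\in\R$, the operator $A_t$ on $L^2_0$ has norm at most $2e^{-\lambda|t|/10}$.
\end{proposition}

\begin{proof}
Let $v\in\sph$, and set $F(t)=A_tv=Pg_tv$. For $t>0$, the vector $w=g_tv$ is killed by $g_tWg_{-t}=\cosh(2t)W+\sinh(2t)Y$. Since $PW=0$ and $[Y,W]=-2X$, it follows that
\[PY^2w=-\coth(2t)\,PYWw=2\coth(2t)\,PXw.\]
Now $F'=PXw$, $F''=PX^2w$ and $LF=PLw$. So $F$ solves the damped wave equation
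\[F''+2\coth(2t)F'+LF=0,\]
with $F(0)=v$, and $F'(0)=0$ because $F$ is even. Its energy $E=\norm{F'}^2+\ip{LF}{F}$ satisfies $E'=-4\coth(2t)\norm{F'}^2\le-4\norm{F'}^2$.

Put $H=E+\frac\lambda2\ip{F'}{F}$. Proposition~\ref{prop:poincare} gives
\[\tfrac34E\le H\le\tfrac54E\qquad\text{and}\qquad\tfrac{3\lambda}2\norm{F'}\norm{F}\le\tfrac94\norm{F'}^2+\tfrac\lambda4\ip{LF}{F}.\]
For $t\ge1$ we have $2\coth(2t)\le3$, and so
\[H'\le-4\norm{F'}^2+\tfrac\lambda2\bigl(\norm{F'}^2+3\norm{F'}\norm{F}-\ip{LF}{F}\bigr)\le-\tfrac\lambda4E\le-\tfrac\lambda5H.\]
Since $E$ is nonincreasing on $[0,1]$, we conclude that $E(t)\le4e^{-\lambda t/5}E(0)$ for all $t\ge0$. With $\kappa=2e^{-\lambda t/10}$, this implies
\begin{equation}\label{eq:energy}
\ip{LA_tv}{A_tv}\le\kappa^2\ip{Lv}{v}\qquad\text{for all }v\in\sph.
\end{equation}

It remains to pass from this energy norm to the $L^2$ norm. Let $v\in\sph$ be a unit vector. As $A_t$ is self-adjoint, $\norm{A_t^Nv}^2=\ip{A_t^{2N}v}{v}\le\norm{A_t^{2N}v}$ for every $N$. When $N$ is a power of $2$, iterating this inequality and \eqref{eq:energy} yields
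\[\norm{A_tv}^N\le\norm{A_t^Nv}\le\lambda^{-1/2}\ip{LA_t^Nv}{A_t^Nv}^{1/2}\le\lambda^{-1/2}\kappa^N\ip{Lv}{v}^{1/2}.\]
Taking $N$th roots and letting $N\to\infty$ gives $\norm{A_tv}\le\kappa$. The result follows because $\sph$ is dense in $PL^2_0$ and $A_{-t}=A_t$.
\end{proof}

\section{Shrinking targets}\label{sec:targets}

\subsection{Quasi-independence}

By a \emph{hit count} we mean a function $N(x)=\#\{1\le i\le n\mid g_ix\in C_i\}$, where $C_1,\dots,C_n$ are any measurable spherical sets. Its mean is $\sum_i\mu(C_i)$.

\begin{lemma}\label{lem:count}
If $N_j$ are hit counts whose means $m_j$ satisfy $\sum_j1/m_j<\infty$, then $N_j/m_j\to1$ almost everywhere.
\end{lemma}

\begin{proof}
Let $N$ be a hit count with mean $m$. The functions $f_i=\chi_{C_i}-\mu(C_i)$ lie in $PL^2_0$ and satisfy $\norm{f_i}^2\le\mu(C_i)$. By Proposition~\ref{prop:decay},
\[\norm{N-m}^2=\sum_{i,l=1}^n\ip{A_{l-i}f_i}{f_l}\le\sum_{i,l=1}^ne^{-\lambda|l-i|/10}\bigl(\mu(C_i)+\mu(C_l)\bigr)\le Dm,\]
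where $D=2\sum_{r\in\Z}e^{-\lambda|r|/10}$. So $\sum_j(N_j/m_j-1)^2$ has integral at most $D\sum_j1/m_j$, and is finite almost everywhere.
\end{proof}

\subsection{Hitting the targets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is the Borel--Cantelli lemma, since $\mu(g_{-n}B_n)=\mu(B_n)$.

For part 2, choose $n_1<n_2<\dotsb$ with $\sum_{i\le n_j}\mu(B_i)\ge j^2$. By Lemma~\ref{lem:count}, the counts $\#\{1\le i\le n_j\mid g_ix\in B_i\}$ tend to infinity for almost every $x$.

For part 3, choose $n_1<n_2<\dotsb$ with $n_j\mu(B_{n_j})\ge j^2$, and apply Lemma~\ref{lem:count} to the counts $\#\{1\le i\le n_j\mid g_ix\in B_{n_j}\}$.
\end{proof}

\begin{remark}
The same lemma gives the always-hitting theorem \cite[Theorem 1.4]{DW}. Put $N_{m,n}(x)=\#\{1\le i\le m\mid g_ix\in B_n\}$, and suppose that $n_j$ increases with $\sum_j(n_j\mu(B_{n_{j+1}}))^{-1}<\infty$. For $n_j\le n\le n_{j+1}$ we have
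\[N_{n_j,n_{j+1}}\le N_{n,n}\le N_{n_{j+1},n_j},\]
and the means are ordered in the same way. By Lemma~\ref{lem:count}, the two outer counts are almost surely asymptotic to their means. Hence $N_{n,n}>0$ for all large $n$. If the ratio of the outer means is at most $\Lambda$ for every $j$, then all limit points of $N_{n,n}/(n\mu(B_n))$ lie in $[1/\Lambda,\Lambda]$.
\end{remark}

\end{document}
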